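\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\bT}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\be}{\mathbf e}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
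\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\ES}{ES}

\title{A short construction of the period lattice for Darmon points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The construction of Darmon points by Guitart, Masdeu and Molina rests on the theorem that the multiplicative periods of a weight two automorphic representation form a lattice. We give a short proof in the same generality, at both real and finite places. The only automorphic input is the classical Eichler--Shimura isomorphism for arithmetic groups. The rest is done with the Bruhat--Tits tree and the Hodge star.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a quaternion algebra over a number field $F$, and consider an automorphic representation $\pi$ of $B^\times$ of parallel weight $2$ whose Jacquet--Langlands transfer is cuspidal. Write $L$ for its field of definition and $R$ for the ring of integers of $L$. Let $v$ be a place that splits $B$, and suppose that $v$ is real, or that $v$ is finite and $\pi_v$ is Steinberg. Darmon points live, up to torsion, on a torus $(R\otimes\C_v^\times)/Y$. It is conjectured that this torus is isogenous to the abelian variety of $\pi$ and that the points are algebraic.

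The unconditional part of the theory is the existence of the torus and of the points. The representation $\pi$ yields a cohomology class $\psi$ that can be evaluated on divisors of degree zero on the $v$-adic upper half plane. One must prove that the obstruction to evaluating it on all divisors takes values in an $R$-stable lattice $Y$ of rank $[L:\Q]$. One must also prove that, modulo $Y$ and torsion, $\psi$ extends uniquely to all divisors.

The first constructions are due to Darmon \cite{Dar,DarBook}. They were extended by Dasgupta \cite{Das}, Greenberg \cite{Gr}, Longo--Rotger--Vigni \cite{LRV}, G\"artner \cite{Ga} and Guitart--Masdeu--\c{S}eng\"un \cite{GMS}, with trivial central character and under restrictions on $F$. Guitart, Masdeu and Molina removed these restrictions in \cite[Proposition 3.5 and Lemma 3.6]{GMM}.

At a finite place their proof uses extensions of the Steinberg representation and three results about the resulting cohomology. These are a generalization of Spiess's theorem on the cup product with the valuation class \cite{Sp}, a base change theorem for $S$-arithmetic cohomology with Steinberg coefficients, and the existence of the automorphic periods of Bergunde--Gehrmann \cite{BG}. The treatments in \cite{Geh} and \cite{FG} are also based on such extensions. At a real place the proof uses extensions of $(\mathfrak g,K)$-modules, together with Molina's description of the Eichler--Shimura map in terms of them and his formula for complex conjugation \cite{Mo}.

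This note proves the same theorem without any of these tools, for arbitrary $F$, $B$ and central character. Like \cite{GMM}, we start from the classical Eichler--Shimura isomorphism. One induction, using three short exact sequences on the tree, shows that the $\pi$-part of the lowest cohomology group with coefficients in an \emph{arbitrary} $R$-module $N$ is $N\otimes\Q$. Taking $N=R\otimes\C_v^\times$ turns the obstruction into a single element $q$. It generates a lattice as soon as its valuation is a unit of $R\otimes\R$. At a finite place that valuation is the class we started from. At a real place it is the Hodge star of that class.

The individual devices are not new. The exact sequence of a tree is Serre's \cite{Se}, and its use for period lattices in \cite{Dar,Das,Gr,LRV} is the closest precedent for our argument. The absence of spherical vectors in the Steinberg representation also underlies \cite{Sp}. Integration over products of paths comes from \cite{Dar,DarBook}, and the idea of writing the Eichler--Shimura map as a composite of connection morphisms comes from \cite{Mo}. Using the complex structure of one variable at a time goes back to Oda \cite{Oda}; see also \cite{Fo}. Our contribution is to show that these devices suffice in the general case.

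Section \ref{sec:coh} computes the cohomology and defines the evaluation morphisms. The lattice is constructed in Section \ref{sec:periods}, and the class that defines Darmon points in Section \ref{sec:points}. The Appendix translates our notation into that of \cite{GMM}. We make no claim about the conjectures stated there.

\section{Cusp forms and group cohomology}\label{sec:coh}

\subsection{Set up}
Put $G=B^\times$. Let $\Sigma$ be the set of archimedean places that split $B$, and let $n=\#\Sigma$. Let $G(F)^+$ be the group of elements of totally positive reduced norm. A \emph{sign} is a character $\epsilon$ of $G(F)/G(F)^+$, and a superscript $\epsilon$ denotes the corresponding eigenspace. Let $\rho$ be the model over $L$ of the finite part of $\pi$. Unadorned $\otimes$ and $\Hom$ are over $\Z$, and $R_\R=R\otimes\R$.

A finite place $w$ is \emph{Steinberg} if $G(F_w)=\GL_2(F_w)$ and $\pi_w$ is the space of locally constant functions on $\PP^1(F_w)$ modulo constants. For such $w$ let $\varpi$ be a uniformizer, $K_w=\GL_2(\cO_w)$, and $I_w\subset K_w$ the subgroup of matrices that are upper triangular modulo $\varpi$. The element $\eta_w=\left(\begin{smallmatrix}0&1\\ \varpi&0\end{smallmatrix}\right)$ normalizes $I_w$, and $\eta_w^2=\varpi$. On $\PP^1(F_w)$ the group $K_w$ has one orbit, while $I_w$ has two, which are exchanged by $\eta_w$. Therefore
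\begin{equation}\label{eq:st}
\pi_w^{K_w}=0,\qquad \dim\pi_w^{I_w}=1,\qquad \eta_w=-1\ \text{ on }\pi_w^{I_w}.
\end{equation}

Let $S$ be the union of $\Sigma$ and a finite set of Steinberg places, and put $r=\#S$. Let $G^S$ be the restricted product of the $G(F_w)$ over the finite places $w\notin S$. Let $\rho^S\subseteq\rho$ be the subspace fixed by $I_w$ for all finite $w\in S$. By \eqref{eq:st} it is an $L$-model of the component of $\pi$ on $G^S$.

For an $R[G(F)^+]$-module $M$ define
\[
H^i_S(M)=\Q\otimes\varinjlim_U H^i\bigl(G(F)^+,\Maps(G^S/U,M)\bigr),
\]
where $U$ runs over the compact open subgroups of $G^S$ and $(\gamma f)(g)=\gamma(f(\gamma^{-1}g))$. This is a smooth representation of $G^S$ over $L$. If $M$ is a $G(F)$-module, it has a commuting action of $G(F)/G(F)^+$. Short exact sequences of coefficients give long exact sequences. The trace maps between levels show that $H^i_S(M)^U$ is the term of level $U$ tensored with $\Q$. Hence, for a finite $w\in S$, a compact open $J\subset G(F_w)$ and an $R$-module $N$,
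\begin{equation}\label{eq:level}
H^i_S\bigl(\Maps(G(F_w)/J,N)\bigr)=H^i_{S\smallsetminus\{w\}}(N)^J.
\end{equation}
Here and below, $N$ carries the trivial action of $G(F)$.

For a large finite set of places $P$, let $\bT^P$ be the spherical Hecke algebra over $L$ away from $P$, and let $\fm^P$ be the maximal ideal attached to $\pi$. Given a smooth representation $W$ of $G^S$ over $L$, let $W_\fm$ be the set of vectors killed by a power of $\fm^P$ for all large $P$. It is a subrepresentation, because every element of $G^S$ is integral at almost all places. Put
\[
W_\pi=\Hom_{L[G^S]}(\rho^S,W)=\Hom_{L[G^S]}(\rho^S,W_\fm).
\]
Call $W$ \emph{Hecke finite} if, for each $U$ and all large $P$, some finite product of maximal ideals of $\bT^P$ kills $W^U$. Admissible representations are Hecke finite, and the property passes to subquotients and extensions. On Hecke finite representations the functor $W\mapsto W_\fm$ is exact, by the Chinese remainder theorem.

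\subsection{Connection morphisms}
For $w\in S$ let $\cX_w$ be the upper half plane, the upper half space, or the set of vertices of the Bruhat--Tits tree, according as $w$ is real, complex or finite. The group $G(F)$ acts on it by isometries; at a real place, $\gamma$ acts by $z\mapsto\gamma\bar z$ if its determinant is negative. Put $D_w=\Div^0(\cX_w)$. The exact sequence
\begin{equation}\label{eq:div}
0\lra M\lra\Maps(\cX_w,M)\lra\Hom(D_w,M)\lra0
\end{equation}
gives a connection morphism
\[
\partial_w\colon H^i_S(\Hom(D_w,M))\lra H^{i+1}_S(M).
\]
Up to sign, $\partial_w$ is the cup product with the cocycle $\gamma\mapsto\gamma x-x$, for any $x\in\cX_w$. In particular the $\partial_w$ commute with one another up to sign.

Let $\cX=\prod_{w\in\Sigma}\cX_w$, and let $\cF$ be the space of cusp forms of weight $2$, viewed as real differential forms. Thus an element of $\cF$ is a $G(F)^+$-invariant, cuspidal, closed and coclosed $n$-form on some $\cX\times G^\Sigma/U$, of degree one in each variable. By comparing multidegrees, we see that it is closed and coclosed in each variable separately. Put
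\[
\cF_S=\{\omega\in R\otimes\cF:\ \omega\text{ is fixed by $I_w$ and }\eta_w\omega=-\omega\text{ for all finite }w\in S\}.
\]
The oriented edges of the tree at $w$ form the set $G(F_w)/F_w^\times I_w$, and right multiplication by $\eta_w$ reverses them. So $\omega\in\cF_S$ is an alternating function of an edge at each finite $w\in S$, and it can be summed along paths in the tree. Integration over products of paths gives an element
\[
{\textstyle\int}\omega\in H^0_S\Bigl(\Hom\bigl({\textstyle\bigotimes_{w\in S}}D_w,R_\R\bigr)\Bigr).
\]
Choose an ordering $w_1,\dots,w_r$ of $S$, which affects only the sign, and define
\[
\ES_S\colon\cF_S\lra H^r_S(R_\R),\qquad \ES_S(\omega)=\partial_{w_r}\cdots\partial_{w_1}{\textstyle\int}\omega .
\]
This map is $R_\R$-linear and commutes with $G^S$ and $G(F)/G(F)^+$.

\subsection{Archimedean places}
Put $\cM_U=G(F)^+\backslash(\cX\times G^\Sigma/U)$. We use the following classical result, which incorporates multiplicity one and strong multiplicity one. See \cite{Ha} for $B=M_2(F)$, and \cite{Hi} and \cite[Chapter VII]{BW} for division algebras.

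\begin{theorem}[Eichler--Shimura, Matsushima--Shimura, Harder]\label{thm:ES}
Let $\sigma\colon L\to\C$ be an embedding. Let $E^i\subseteq\varinjlim_U H^i(\cM_U,\C)$ be the generalized eigenspace for the Hecke eigenvalues of $\rho\otimes_{L,\sigma}\C$ at almost all places. Then $E^i$ is a finite direct sum of copies of $\rho\otimes_{L,\sigma}\C$. It is zero for $i<n$, and $E^n$ contains exactly one copy for each sign. The de Rham class maps the corresponding generalized eigenspace of $\cF\otimes_\R\C$ isomorphically onto $E^n$.
\end{theorem}

The class $\ES_\Sigma(\omega)$ is, up to sign, the image in group cohomology of the de Rham class of $\omega$. To see this, recall that an invariant cocycle on any resolution of $\Z$ determines a group cohomology class, compatibly with maps of resolutions. Integration of $\omega$ on the smooth chains of $\cX$ gives the de Rham class. Integration on the tensor product of the two-term resolutions $D_w\to\Div(\cX_w)$ gives $\pm\ES_\Sigma(\omega)$. The tensor product of the smooth chain complexes of the $\cX_w$ maps to both resolutions. The two cocycles have the same pullback to it, because $\omega$ has degree one in each variable.

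\subsection{Non-archimedean places}

\begin{proposition}\label{prop:coh}
For every $R$-module $N$ the representations $H^i_S(N)$ are Hecke finite, and the following hold.
\begin{enumerate}
\item[(a)] $H^i_S(N)_\fm=0$ for $i<r$.
\item[(b)] For each sign $\epsilon$ there is an isomorphism $H^r_S(N)^\epsilon_\fm\cong\rho^S\otimes_RN$, natural in $N$.
\item[(c)] $\ES_S$ induces an isomorphism $(\cF_S)_\fm\cong H^r_S(R_\R)_\fm$.
\item[(d)] $H^i_S(N)_\fm^{K_u}=0$ for all $i$ and every Steinberg place $u\notin S$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on the number of finite places in $S$.

Suppose that $S=\Sigma$. By Shapiro's lemma, the cohomology of level $U$ is that of finitely many arithmetic groups $\Gamma=G(F)^+\cap gUg^{-1}$. Their homology is finitely generated \cite{BS}. Hence $H^i_\Sigma(L)$ is admissible and $H^i_\Sigma(N)=H^i_\Sigma(L)\otimes_RN$. The central subgroup $\Gamma\cap F^\times$ has finite index in $\cO_F^\times$, and the quotient of $\Gamma$ by it acts properly on $\cX$. Every homomorphism $\Gamma\cap F^\times\to\Q$ extends to $G(F)$ through the reduced norm. The Leray--Hirsch theorem therefore gives a graded isomorphism
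\[
H^*_\Sigma(L)\cong\varinjlim_U H^*(\cM_U,L)\otimes_\Q{\textstyle\bigwedge^*}\Hom(\cO_F^\times,\Q),
\]
where $G^\Sigma$ and $G(F)/G(F)^+$ act trivially on the second factor. Now Theorem \ref{thm:ES} gives (a) and (b), and together with \eqref{eq:st} it gives (d). It also gives (c), since $R\otimes\C=\prod_\sigma\C$.

Now let $w\in S$ be finite, and assume the result for $S'=S\smallsetminus\{w\}$. Let $C^0=\Maps(\cX_w,N)$. Let $C^1=\Hom(D_w,N)$, which is the module of alternating functions on oriented edges. Since $\cX_w=G(F_w)/F_w^\times K_w$, we have exact sequences of $G(F)$-modules
\begin{gather}
0\lra C^0\lra\Maps(G(F_w)/K_w,N)\xrightarrow{\,1-\varpi\,}\Maps(G(F_w)/K_w,N)\lra0,\label{eq:s0}\\
0\lra C^1\lra\Maps(G(F_w)/I_w,N)\xrightarrow{\,1+\eta_w\,}\Maps(G(F_w)/I_w,N)\lra0,\label{eq:s1}\\
0\lra N\lra C^0\lra C^1\lra0.\label{eq:s2}
\end{gather}
Here $\varpi$ and $\eta_w$ act by right translation. All their orbits are copies of $\Z$, as the valuation of the determinant shows. So $1-\varpi$ and $1+\eta_w$ are surjective, by recursion along each orbit.

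By \eqref{eq:level} and the three long exact sequences, Hecke finiteness and property (d) pass from $H^*_{S'}(N)$ to $H^*_S(C^0)$ and $H^*_S(C^1)$, and then to $H^*_S(N)$. We may therefore take $\fm$-parts in these sequences. Put $V^i=H^i_{S'}(N)_\fm$. By (d) for $S'$ we have $(V^i)^{K_w}=0$, so \eqref{eq:s0} gives
\begin{equation}\label{eq:vertices}
H^i_S(C^0)_\fm=0\qquad\text{for all }i.
\end{equation}
For $i\le r$ we also have $V^{i-2}=0$, by (a) for $S'$. Thus \eqref{eq:s2} and \eqref{eq:s1} give isomorphisms
\begin{equation}\label{eq:step}
H^i_S(N)_\fm\xleftarrow[\ \sim\ ]{\partial_w}H^{i-1}_S(C^1)_\fm\xrightarrow[\ \sim\ ]{}(V^{i-1})^{I_w,\,\eta_w=-1}\qquad(i\le r).
\end{equation}
They are natural in $N$ and respect signs. Since $(\rho^{S'})^{I_w,\,\eta_w=-1}=\rho^S$ by \eqref{eq:st}, this proves (a) and (b).

For (c), take $N=R_\R$ and $\omega\in(\cF_S)_\fm=(\cF_{S'})_\fm^{I_w,\,\eta_w=-1}$. Applying to $\int\omega$ the $\partial_u$ with $u\in S'$ gives a class in $H^{r-1}_S(C^1)_\fm$. Its two images in \eqref{eq:step} are $\pm\ES_S(\omega)$ and $\pm\ES_{S'}(\omega)$. So (c) for $S'$ implies (c) for $S$.
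\end{proof}

Since $\rho^S$ is admissible and absolutely irreducible, (b) and Schur's lemma give isomorphisms
\begin{equation}\label{eq:key}
H^r_S(N)^\epsilon_\pi\cong N\otimes\Q,\qquad\text{natural in the $R$-module }N.
\end{equation}
We fix one such natural isomorphism for each sign $\epsilon$.

\subsection{Archimedean evaluation}
From now on $v\in S$ is a real or a finite place. Let $\C_v$ be the completion of an algebraic closure of $F_v$, and put $\bG=R\otimes\C_v^\times$. Let $\cH_v$ be the upper half plane if $v$ is real, and $\C_v\smallsetminus F_v$ if $v$ is finite. Put $\Delta=\Div(\cH_v)$ and $\Delta^0=\Div^0(\cH_v)$. The analogue of \eqref{eq:div} for $\cH_v$ gives a connection morphism
\[
\partial\colon H^{r-1}_S(\Hom(\Delta^0,N))\lra H^r_S(N).
\]

Suppose that $v$ is real, so that $\partial=\partial_v$. Let $\Omega$ be the space of closed and coclosed $R_\R$-valued $1$-forms on $\cH_v$. Integration embeds it in $\Hom(D_v,R_\R)$, so $\partial_v$ induces
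\[
\delta\colon H^{r-1}_S(\Omega)\lra H^r_S(R_\R).
\]
The Hodge star $*$ acts on $\Omega$ and commutes with $G(F)^+$. Let $\be\colon R\otimes\C\to\bG$ and $\nu\colon\bG\to R_\R$ be induced by $z\mapsto e^{2\pi iz}$ and $z\mapsto-\frac1{2\pi}\log|z|$. Define the $G(F)^+$-equivariant map
\[
\ev\colon\Omega\lra\Hom(\Delta^0,\bG),\qquad \ev(\alpha)(z-z')=\be\Bigl(\int_{z'}^z(\alpha+i\,{*\alpha})\Bigr).
\]
By naturality of $\partial$, every $\phi\in H^{r-1}_S(\Omega)$ satisfies
\begin{equation}\label{eq:real}
\partial\ev(\phi)=\be\bigl(\delta\phi+i\,\delta({*\phi})\bigr).
\end{equation}

\subsection{Non-archimedean evaluation}
Suppose that $v$ is finite. Let $\Omega$ be the module of finitely additive $R$-valued measures of total mass zero on the compact open subsets of $\PP^1(F_v)$. For an oriented edge $e$, let $U_e\subset\PP^1(F_v)$ be the set of ends towards which $e$ points. The rule $\mu(e)=\mu(U_e)$ identifies $\Omega$ with the submodule of $\Hom(D_v,R)$ of cochains whose sum over the edges leaving each vertex is zero. So $\partial_v$ induces
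\[
\delta\colon H^{r-1}_S(\Omega)\lra H^r_S(R).
\]
Let $\nu\colon\bG\to R_\R$ be induced by $\ord_v$. Define $\ev\colon\Omega\to\Hom(\Delta^0,\bG)$ as the $R$-linear extension of the usual multiplicative integral of a $\Z$-valued measure,
\[
\ev(\mu)(z-z')=\lim\prod_{A}\Bigl(\frac{t_A-z}{t_A-z'}\Bigr)^{\mu(A)}.
\]
The limit is over finer and finer partitions of $\PP^1(F_v)$ into compact open sets $A$, with $t_A\in A$. This map is $G(F)$-equivariant, because a M\"obius transformation changes the integrand by a constant and $\mu$ has mass zero.

The next lemma is the familiar valuation formula for these integrals (cf.\ \cite{Das}).

\begin{lemma}\label{lem:ord}
For $\phi\in H^{r-1}_S(\Omega)$ we have $\nu(\partial\ev(\phi))=\delta\phi$ in $H^r_S(R_\R)$.
\end{lemma}

\begin{proof}
View the vertices of the tree as balls $a+\varpi^k\cO_v$, and give such a ball height $k$. For $z\in\cH_v$, choose $a\in F_v$ nearest to $z$ and put $h=\ord_v(z-a)$. The usual equivariant reduction map sends $z$ to the point $\red(z)$ of height $h$ on the line from $\infty$ to $a$. For $t\in F_v$ we have
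\[
\ord_v(t-z)=\min\{\ord_v(t-a),h\}.
\]
When $\red(z)$ moves a distance $s$ along an edge $e$ pointing away from $\infty$, this function of $t$ increases by $s$ on $U_e$ and is unchanged elsewhere.

Regard each point of an edge as a convex combination of its endpoints. Then $\red$ becomes an equivariant, degree-preserving map $\Delta\to\Div(\cX_v)\otimes\R$. Summing along the path from $\red(z')$ to $\red(z)$ gives
\[
\nu\bigl(\ev(\mu)(z-z')\bigr)=\mu\bigl(\red(z)-\red(z')\bigr).
\]
Finally, pullback by $\red$ maps the sequence \eqref{eq:div} for $\cX_v$ to the one for $\cH_v$, and it is the identity on $M=R_\R$. It therefore carries $\partial_v$ to $\partial$.
\end{proof}

\section{Automorphic periods}\label{sec:periods}

Fix a sign $\lambda$ and a non-zero element
\[
\tilde\phi\in H^r_S(R)^\lambda_\pi\cong L.
\]
By \eqref{eq:key}, its image generates the $R_\R$-module $H^r_S(R_\R)^\lambda_\pi\cong R_\R$. We denote this image by $\tilde\phi$ too. If $v$ is real, let $\lambda^-$ be the product of $\lambda$ and the sign of the reduced norm at $v$.

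\begin{proposition}\label{prop:phi}
There is a class $\phi\in H^{r-1}_S(\Omega)^\lambda_\pi$ with $\delta\phi=\tilde\phi$ and such that, if $v$ is real, $\delta({*\phi})$ generates $H^r_S(R_\R)^{\lambda^-}_\pi$. If $v$ is finite, $\phi$ is unique.
\end{proposition}

\begin{proof}
\textit{Non-archimedean case.} Take $w=v$ and $N=R$ in the proof of Proposition \ref{prop:coh}. Summation over the edges leaving a vertex gives an exact sequence
\[
0\lra\Omega\lra C^1\lra C^0\lra0.
\]
For surjectivity, choose the values on the edges successively, moving outwards from a root. Thus $H^*_S(\Omega)$ is Hecke finite, and by \eqref{eq:vertices} and \eqref{eq:step} the map $\delta$ is a composite of isomorphisms
\[
H^{r-1}_S(\Omega)_\fm\cong H^{r-1}_S(C^1)_\fm\cong H^r_S(R)_\fm.
\]

\textit{Archimedean case.} Order $S$ with $v$ last. Integrating $\omega\in\cF_S$ in all variables except $v$ gives an element of $H^0_S(\Hom(\bigotimes_{w\ne v}D_w,\Omega))$. Applying the $\partial_w$ with $w\ne v$, we get a class $\Phi(\omega)\in H^{r-1}_S(\Omega)$. Let $*_v$ be the Hodge star in the variable $v$. It is an $R_\R$-linear automorphism of $\cF_S$, and by construction
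\[
\delta\circ\Phi=\ES_S,\qquad \Phi\circ{*_v}={*}\circ\Phi.
\]
By Proposition \ref{prop:coh}(c) there is a unique $\omega\in(\cF_S)^\lambda_\pi$ with $\ES_S(\omega)=\tilde\phi$, and it generates $(\cF_S)^\lambda_\pi$. Put $\phi=\Phi(\omega)$.

The operator $*_v$ commutes with $G^S$. It commutes or anticommutes with $\gamma\in G(F)$ according as $\gamma$ preserves or reverses the orientation of $\cH_v$. Hence $*_v\omega$ generates $(\cF_S)^{\lambda^-}_\pi$. By (c) again, $\delta({*\phi})=\ES_S(*_v\omega)$ generates $H^r_S(R_\R)^{\lambda^-}_\pi$.
\end{proof}

With $\phi$ as just constructed, put
\[
\psi=\ev(\phi)\in H^{r-1}_S(\Hom(\Delta^0,\bG))_\pi.
\]
A \emph{lattice} in $\bG$ is a subgroup that $\nu$ maps isomorphically onto a discrete cocompact subgroup of $R_\R$. The following is \cite[Proposition 3.5]{GMM}.

\begin{theorem}\label{thm:main}
There is an $R$-stable lattice $Y\subset\bG$, of rank $[L:\Q]$, such that $\partial\psi$ lies in the image of $H^r_S(Y)_\pi\to H^r_S(\bG)_\pi$.
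\end{theorem}

\begin{proof}
We claim that $\partial\psi\in H^r_S(\bG)^\epsilon_\pi$ for some sign $\epsilon$, and that the corresponding element $q\in\bG\otimes\Q$ under \eqref{eq:key} satisfies $\nu(q)\in R_\R^\times$.

\textit{Non-archimedean case.} Since $\ev$ is $G(F)$-equivariant, we can take $\epsilon=\lambda$. Lemma \ref{lem:ord} gives $\nu(\partial\psi)=\tilde\phi$, so $\nu(q)\in L^\times$.

\textit{Archimedean case.} The class $\delta\phi=\tilde\phi$ comes from $H^r_S(R)$, and $\be$ kills $R$. So \eqref{eq:real} gives $\partial\psi=\be(i\,\delta({*\phi}))$, and we can take $\epsilon=\lambda^-$. By Proposition \ref{prop:phi}, $\delta({*\phi})$ corresponds to some $t\in R_\R^\times$. Then $q=\be(it)$ and $\nu(q)=t$.

In both cases, choose $q_0\in\bG$ whose image in $\bG\otimes\Q$ is a positive integer multiple of $q$, and let $Y=Rq_0$. Since $\nu(q_0)$ is a unit of $R_\R$, the map $a\mapsto\nu(aq_0)=a\,\nu(q_0)$ is injective on $R$, with discrete cocompact image. So $Y$ is a lattice, free of rank one over $R$. Finally $q\in Y\otimes\Q$, so the naturality of \eqref{eq:key} shows that $\partial\psi$ comes from $H^r_S(Y)^\epsilon_\pi$.
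\end{proof}

\begin{remark}
One can take $Y\subset R\otimes F_v^\times$. For real $v$, take $q_0=\be(it)$. For finite $v$, we can compute $\partial\psi$ using only divisors supported on $E\smallsetminus F_v$, where $E/F_v$ is any quadratic extension. This gives $q\in L\otimes E^\times$. Applying this to two distinct extensions $E$ and $E'$ shows that $q$ is fixed by $\Gal(EE'/F_v)$. Taking the norm, we get $q\in L\otimes F_v^\times$.
\end{remark}

\section{Darmon points}\label{sec:points}

Put $T=(\bG/Y)\otimes\Q$, and let $\bar\psi\in H^{r-1}_S(\Hom(\Delta^0,T))_\pi$ be the image of $\psi$.

\begin{theorem}\label{thm:lift}
There is a unique $\Psi\in H^{r-1}_S(\Hom(\Delta,T))_\pi$ whose restriction to $\Delta^0$ is $\bar\psi$. It satisfies $\gamma\Psi=\lambda(\gamma)\Psi$ for $\gamma\in G(F)$, where $\gamma$ is required to have positive norm at $v$ if $v$ is real.
\end{theorem}

\begin{proof}
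Consider the exact sequence
\[
H^{r-1}_S(T)\lra H^{r-1}_S(\Hom(\Delta,T))\stackrel{p}{\lra}H^{r-1}_S(\Hom(\Delta^0,T))\stackrel{\partial}{\lra}H^r_S(T).
\]
Theorem \ref{thm:main} gives $\partial\bar\psi=0$. Hence $W=p^{-1}(\bar\psi(\rho^S))$ is an extension of $\bar\psi(\rho^S)$ by a quotient of $H^{r-1}_S(T)$. By Proposition \ref{prop:coh}, that quotient is Hecke finite and its $\fm$-part is zero. So $p$ maps $W_\fm$ isomorphically onto $\bar\psi(\rho^S)$. Any equivariant lift of $\bar\psi$ must take values in $W_\fm$, so there is exactly one. For $\gamma$ as in the statement, $\lambda(\gamma)\gamma\Psi$ is also such a lift, and hence equals $\Psi$.
\end{proof}

Let $K\subset B$ be a quadratic field extension of $F$ in which $v$ is the only non-split place of $S$, and let $z\in\cH_v$ be a fixed point of $K^\times$. Restricting $\Psi$ to $K^\times\cap G(F)^+$ and evaluating at $z$ gives the class from which Darmon points are defined in \cite[\S4]{GMM}, by pairing with a homology class of degree $r-1$. That definition applies unchanged.

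\section{Appendix: Comparison with the original formulation}

We check that Theorems \ref{thm:main} and \ref{thm:lift} concern the same objects as \cite{GMM}. Nothing in this section is used in the proofs above.

The coefficients in \cite{GMM} are written $\Hom(X,N)$ with $X=\Hom(R,\Z)$, and this is our $R\otimes N$. The cohomology groups there are treated as smooth representations, and we have read them as limits over the level, as in \cite{Geh}. Tensoring with $\Q$ loses nothing, since \cite[Proposition 3.5]{GMM} is stated after doing so. Individual cohomology classes are obtained by evaluating our homomorphisms $\tilde\phi$, $\phi$ and $\psi$ on a non-zero vector of $\rho^S$, scaled to clear denominators.

\subsection{Archimedean case}
A morphism from the discrete series of weight $2$ to functions on $\GL_2(\R)$ amounts to a holomorphic differential on $\C\smallsetminus\R$. Equivalently, it is a form $\alpha=\alpha^{1,0}+\alpha^{0,1}$ on $\cH_v$ with $\alpha^{1,0}$ holomorphic and $\alpha^{0,1}$ antiholomorphic. So the coefficient module in \cite{GMM} is $\Omega\otimes_\R\C$. The two evaluation maps $\ev_v^\pm$ used there integrate $\alpha^{1,0}\pm\alpha^{0,1}$, that is, $\alpha$ and $i\,{*\alpha}$. Thus their $\delta_v^+$ is our $\delta$, and their $\exp(\ev_v^++\ev_v^-)$ is our $\ev$.

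The class $\phi'$ used in \cite{GMM} is specified by two conditions: it generates the $(\pi,\lambda)$-part, and $\delta\phi'=\tilde\phi$. The first gives $\phi=a\phi'$ with $a\in R\otimes\C$, and the second forces $a=1$. So any class satisfying these conditions equals ours. We neither use nor reprove the auxiliary assertion of \cite{GMM} that this $(\pi,\lambda)$-part has rank one; the explicit construction of $\phi$ replaces it.

\subsection{Non-archimedean case}
The $R$-valued functionals on the integral Steinberg representation form our module $\Omega$. In \cite{GMM} the divisor $z-z'$ is evaluated by integrating the function
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}\longmapsto\frac{cz+d}{cz'+d}=\frac{t-z}{t-z'},\qquad t=-d/c,
\]
so the evaluation maps agree. The map $\delta_v^{\ord}$ used there is the connection morphism of the extension of $\Z$ by the Steinberg representation attached to $\ord_v$. Allowing rational coefficients, the rule $z\mapsto(\ord_v(cz+d),1)$ maps the sequence $0\to\Delta^0\to\Delta\to\Z\to0$ to that extension. Therefore $\delta_v^{\ord}=\nu\circ\partial\circ\ev$, which is our $\delta$ by Lemma \ref{lem:ord}. By the uniqueness in Proposition \ref{prop:phi}, the two classes $\phi$ coincide. A different sign convention for connection morphisms would replace $\phi$ by $-\phi$ and leave $Y$ unchanged.

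\end{document}
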